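\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\di}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\TV}{\mathrm{TV}}

\title{When Is a Predictive Rule Bayesian?\\ A Stability Theorem for Exchangeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian predictive inference replaces likelihood and prior by a sequence of predictive distributions. Its usual justification, asymptotic exchangeability, is too weak to tie the procedure to any Bayesian analysis. We prove a stability version of the predictive characterization of exchangeability. For an arbitrary predictive rule on a Polish space, the total variation distance from the law of the whole sequence to an exchangeable law is bounded explicitly by three local defects. These measure failure of the martingale property, asymmetry in the next two observations, and dependence on the order of the past. When the defects decay fast enough, the martingale posterior merges in total variation with a Bayesian posterior, and each of the three decay exponents is optimal. We then determine which kernel density estimators with a symmetric kernel and bandwidth $n^{-\gamma}$, $0<\gamma<1$, have an underlying Bayesian model, a question going back to West (1991). On the circle, and on the event that the estimate stays positive, they are exactly those whose kernel has Fourier transform $1/(1+b|t|^{1/\gamma})$ with $\gamma<1/2$. Non-negative kernels always generate laws singular to every exchangeable law. This includes the Laplace rule, whose predictive distributions are order-invariant martingales.
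\end{abstract}

\noindent\textbf{Keywords:} Exchangeability, Kernel Methods, Martingale Posterior, Merging of Opinions, Predictive Resampling, Total Variation.

\section{Introduction}\label{sec:intro}

A Bayesian model for exchangeable data determines a rule for predicting each observation from the previous ones. Bayesian predictive inference runs this construction backwards. One chooses a predictive rule, uses it to impute the unobserved part of the population, and reads off a posterior from the imputed values \citep{fp20,fhw23}. The rules used in practice are chosen for speed or accuracy, and they rarely generate exchangeable sequences. It is therefore a basic question in what sense the output is Bayesian.

The prevailing answer is that the predictive distributions should converge, so that the observations are asymptotically exchangeable \citep{ald85}. This holds when the predictive distributions are martingales \citep{bpr04}. \citet{bc25} extended it to almost conditionally identically distributed (a.c.i.d.) sequences, for which limit theorems are now available \citep{bc26}, and \citet{lpr25} considered quasi-martingales. \citet{hil26} and \citet{csrs26} proved convergence for classical kernel density estimators.

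However, \citet{dlpr26} show by examples that an asymptotically exchangeable sequence can be singular to its exchangeable limit and can lead to different inferences. They point out that most of their objections disappear if the law of $(X_{n+1},X_{n+2},\ldots)$ converges to an exchangeable law in total variation, but they expect this to hold rarely. A related problem is posed by \citet{bc25}. They ask for a notion of closeness to exchangeability that balances departures from the martingale property against sensitivity to the order of the data. Both kinds of departure are used as empirical diagnostics for neural predictors \citep{fwh24,mkt24}. We know of no earlier general theorem that converts them into a distance from an exchangeable law. Finite forms of de Finetti's theorem \citep{df80} address a different issue, since they assume exact symmetry of a finite vector.

\subsection{Preview of Contributions}

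In Section~\ref{sec:main}, we call a rule \emph{asymptotically Bayesian} if the entire imputed population becomes indistinguishable, in total variation, from an i.i.d.\ sample of a distribution drawn from the martingale posterior. This implies the condition of \citet{dlpr26}. Our main result, Theorem~\ref{thm:main}, bounds the distance to exchangeability by three defects that involve only one- and two-step predictions. It makes the characterization of \citet{flr00} quantitative, with numerical constants and no regularity assumption. In particular, it can show that a rule is close to a Bayesian model without knowledge of the prior.

Section~\ref{sec:examples} contains the applications. Gaussian examples show that none of the three decay exponents can be improved. We then turn to the question of \citet{west91}, whether a statistical model underlies kernel density estimation. The convergence results cited above provide a limiting random distribution, but they do not say whether the estimator behaves as the Bayesian predictive of some prior. Theorem~\ref{thm:kernel} settles this for symmetric kernels and bandwidths $n^{-\gamma}$ on the circle. The answer is positive for the equivalent kernels of smoothing splines of sufficiently high order, with matched bandwidth, and negative in all other cases. Recursive kernel rules, including the a.c.i.d.\ ones, are never asymptotically Bayesian. Section~\ref{sec:discussion} discusses the scope of the results. All proofs are in the Appendix.

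\medskip
\noindent\textbf{Notation.} $E$ is a Polish space, $(X_n)_{n\ge1}$ is the coordinate process on $E^\infty$, and $\cG_n=\sigma(X_{1:n})$. A predictive rule is a family of Markov kernels $\alpha(x_{1:n};\cdot)$, $n\ge0$. It determines a law $\PP$ under which $X_{n+1}$ has distribution $\alpha_n=\alpha(X_{1:n};\cdot)$ given $\cG_n$. We write $\cL$ for laws and $P_n=\cL(X_{n+1:\infty}\mid\cG_n)$; the rule defines $P_n$ for every data set. We set $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$ and, for finite measures, $H^2(\mu,\nu)=\int(\sqrt{\di\mu}-\sqrt{\di\nu})^2$. Two measures are equivalent if they have the same null sets. Positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exchangeable Predictive Rules}

\citet{flr00} proved that $\PP$ is exchangeable if and only if, for every $k$ and up to null sets,
\begin{enumerate}[label=(\roman*)]
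\item $\alpha(x_{1:k};\cdot)$ is a symmetric function of $x_{1:k}$;
\item $(X_{k+1},X_{k+2})$ and $(X_{k+2},X_{k+1})$ have the same law given $\cG_k$.
\end{enumerate}
Taking marginals in (ii) shows that $X_{k+1}$ and $X_{k+2}$ have the same law given $\cG_k$. This weaker property says that $(\alpha_k)$ is a martingale. The a.c.i.d.\ condition allows the two marginals to differ by a summable amount in total variation.

\subsection{Predictive Resampling}

Let $F$ be the weak limit of the empirical measures of $(X_n)$ when it exists, and a fixed probability measure otherwise. If $\alpha_n$ converges weakly a.s., its limit is $F$. The \emph{martingale posterior} is $\Pi_n=\cL(F\mid\cG_n)$, and predictive resampling approximates it by simulating from $P_n$. A Bayesian whose posterior is $\Pi_n$ would instead predict the future by
\[
Q_n=\int \rho^\infty\,\Pi_n(\di\rho).
\]
We measure the disagreement by $d_n=\TV(P_n,Q_n)$. No other Bayesian model can do much better, because
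\begin{equation}\label{eq:best}
d_n\le 2\,\TV(P_n,Q)\qquad\text{for every exchangeable law }Q.
\end{equation}
Indeed, by de Finetti's theorem the mixing measure of $Q$ is the law of $F$ under $Q$. It is within $\TV(P_n,Q)$ of $\Pi_n$, so that $\TV(Q_n,Q)\le\TV(P_n,Q)$.

\section{Asymptotically Bayesian Predictive Rules}\label{sec:main}

\begin{definition}
Let $B=\{d_n\to0\}$. A predictive rule is \emph{asymptotically Bayesian} if $\PP(B)=1$, and \emph{nowhere Bayesian} if $\PP(B)=0$.
\end{definition}

Since $\EE Q_n=Q_0$, we have $\TV(\cL(X_{n+1:\infty}),Q_0)\le\EE d_n$. An asymptotically Bayesian rule is therefore asymptotically exchangeable in total variation. The number $d_n$ also controls calibration. Suppose that $F$ is drawn from $\Pi_n$ and that further data are i.i.d.\ from $F$. Then a credible set computed from any later martingale posterior covers $F$ with probability within $d_n$ of its nominal level, because under $P_n$ the coverage is exact.

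The following dichotomy is a consequence of the merging theorem of \citet{bd62}. Let $Q^{(m)}$ be the law on $E^\infty$ that agrees with $\PP$ on $\cG_m$ and continues according to $Q_m$.

\begin{proposition}\label{prop:dich}
For every predictive rule the following hold.
\begin{enumerate}[label=(\alph*)]
\item $d_n\to1$ a.s.\ on $B^c$, and the restriction of $\PP$ to $B^c$ is singular to every exchangeable law.
\item Up to a null set, $B$ is the union of events $B_m$, $m\ge0$, such that $\PP\ll Q^{(m)}$ on $B_m$ and
\[
\TV\big(P_n,\,Q^{(m)}(X_{n+1:\infty}\in\cdot\mid\cG_n)\big)\to0\qquad\text{a.s.\ on }B_m.
\]
\end{enumerate}
\end{proposition}

In particular, on $B_m$ the martingale posterior $\Pi_n$ merges in total variation with the Bayesian posterior obtained from the prior $\Pi_m$ and the data $X_{m+1:n}$. Off $B$, the imputed population can in the limit be told apart perfectly from the Bayesian one.

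To decide between these alternatives we need quantities that can be computed from the rule.

\begin{definition}\label{def:defects}
For $k\ge0$, the \emph{drift defect} $\xi_k$, the \emph{swap defect} $\sigma_k$ and the \emph{order defect} $\omega_k$ are the non-negative numbers given by
\begin{align*}
\xi_k^2&=\EE\,H^2\big(\cL(X_{k+1}\mid\cG_k),\ \cL(X_{k+2}\mid\cG_k)\big),\\
\sigma_k^2&=\EE\,H^2\big(\cL(X_{k+1},X_{k+2}\mid\cG_k),\ \cL(X_{k+2},X_{k+1}\mid\cG_k)\big),\\
\omega_k^2&=\frac1{k+1}\sum_{i=1}^{k+1}\EE\,H^2\big(\alpha(X_{1:k+1};\cdot),\ \alpha(X_{1:i-1},X_{k+1},X_{i:k};\cdot)\big).
\end{align*}
\end{definition}

The drift defect is a Hellinger version of the a.c.i.d.\ parameter. The order defect records how much the prediction changes when the latest observation is moved to a random place in the sample. Set
\[
\Delta_n=2\Big\{\sum_{k\ge n}(k+1)(\sigma_k+\omega_k)^2\Big\}^{1/2}
+\sqrt2\,\Big\{\sum_{i\ge n}\Big(\sum_{k\ge i}\xi_k\Big)^2\Big\}^{1/2}.
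\]

\begin{theorem}\label{thm:main}
For every predictive rule on a Polish space there is an exchangeable law $Q$ on $E^\infty$ such that
\[
\TV(\PP,Q)\le\Delta_0 .
\]
Moreover, $(\EE d_n^2)^{1/2}\le2\Delta_n$ for all $n$. In particular, if $\Delta_0<\infty$, the rule is asymptotically Bayesian.
\end{theorem}

Because $\xi_k\le\sigma_k$, the case $\sigma_k=\omega_k=0$ recovers the sufficiency of conditions (i) and (ii). The bound concerns all events on the infinite sequence, and the rule need not be dominated.

The proof has two ingredients. The Efron--Stein inequality reduces arbitrary permutations to those that move one observation to the end of the sample. A one-step inequality then shows that, as this observation travels, only the drift defects add up linearly, while the other two add up in squares. This is why the defects enter $\Delta_n$ with different weights.

\begin{corollary}\label{cor:rates}
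Suppose that, for some $\epsilon>0$,
\begin{equation}\label{eq:rates}
\xi_k=O(k^{-3/2-\epsilon}),\qquad \sigma_k=O(k^{-1-\epsilon}),\qquad \omega_k=O(k^{-1-\epsilon}).
\end{equation}
Then the rule is asymptotically Bayesian and $\EE d_n=O(n^{-\epsilon})$.
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{Gaussian Sequences}\label{sec:gauss}

Following \citet[Section 4.1]{bc25}, let $\theta_0=0$, $\eta_n\in(0,1]$, and
\begin{equation}\label{eq:gauss}
X_{n+1}\mid\cG_n\sim{\rm N}(\theta_n,1),\qquad \theta_n=\theta_{n-1}+\eta_n(X_n-\theta_{n-1}).
\end{equation}
This sequence is asymptotically exchangeable whenever $\sum\eta_n^2<\infty$. Being asymptotically Bayesian is more demanding.

\begin{proposition}\label{prop:gauss}
\begin{enumerate}[label=(\alph*)]
\item If $\eta_{n+1}^{-1}-\eta_n^{-1}=1+O(n^{-\epsilon})$ for some $\epsilon>0$, the rule \eqref{eq:gauss} is asymptotically Bayesian. If $\eta_n=1/n$, then $\EE d_n=O(n^{-1/2})$. If $\eta_n=2/(n+1)$, the rule is nowhere Bayesian.
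\item For each of the three conditions in \eqref{eq:rates}, there is a nowhere Bayesian rule that satisfies it with $\epsilon=0$ and satisfies the other two with some $\epsilon>0$.
\end{enumerate}
\end{proposition}

Thus all three exponents in Corollary~\ref{cor:rates} are optimal, and no defect can be left out of Theorem~\ref{thm:main}.

\subsection{Kernel Estimators}\label{sec:kernel}

We work first on the circle $E=\mathbb R/\mathbb Z$, where an estimate based on a higher-order kernel can be bounded away from zero. Let $K\in L^1(\mathbb R)$ be even with $\int K=1$, and let $\kappa(t)=\int K(x)e^{-2\pi\ii tx}\di x$. Take $h_n=n^{-\gamma}$ with $0<\gamma<1$, which is the range where $h_n\to0$ and $nh_n\to\infty$. A constant factor in the bandwidth can be absorbed into $K$. The estimator is
\[
f_n(y)=\frac1n\sum_{i=1}^nK_n(y-X_i),\qquad K_n(x)=\frac1{h_n}\sum_{l\in\mathbb Z}K\Big(\frac{x+l}{h_n}\Big).
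\]
Let $X_1$ be uniform. If $K\ge0$, let $\alpha_n$ have density $f_n$, and let $A$ be the whole sample space. If $K$ takes negative values, let $\alpha_n$ have density $f_n$ when the essential infimum $\inf f_n$ is positive and be uniform otherwise, and let
\[
A=\{\liminf_n\,\inf f_n>0\}.
\]
In both cases, on $A$ the predictive density is eventually the kernel estimate. We write $|f|_s^2=\sum_j|j|^{2s}|\hat f(j)|^2$, where $\hat f(j)$ are the Fourier coefficients of $f$.

\begin{theorem}\label{thm:kernel}
For the kernel rule, $\PP(A\cap B)>0$ if and only if $\gamma<1/2$ and
\begin{equation}\label{eq:spline}
\kappa(t)=\frac1{1+b|t|^{1/\gamma}}\qquad\text{for some }b>0.
\end{equation}
In that case the following also hold.
\begin{enumerate}[label=(\alph*)]
\item The prior $\Pi^+=\cL(F\mid A)$ is concentrated on distributions with a positive continuous density, and $\PP(\cdot\mid A)$ is equivalent to the exchangeable law $Q^+=\int\rho^\infty\,\Pi^+(\di\rho)$.
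\item Let $s\in(1/2,1]$ satisfy $2s+1<1/\gamma$. There is $C=C(b,\gamma,s)$ such that, for every data set with $\inf f_n>0$,
\begin{equation}\label{eq:kernelrate}
d_n\le\frac{C}{\inf f_n}\Big(n^{\gamma-1/2}+n^{-\gamma(s-1/2)}|f_n|_s\Big).
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) gives a single prior, not depending on the data, that underlies the estimator. For $\Pi^+$-almost every density, and almost surely under i.i.d.\ sampling from it, the martingale posterior merges in total variation with the posterior of $\Pi^+$. In the same sense, the cumulative logarithmic scores of the kernel rule and of the Bayesian predictive differ by a sequence with a finite limit.

\begin{example}[Silverman's kernel]
The kernel $K(x)=\frac12e^{-|x|/\sqrt2}\sin(|x|/\sqrt2+\pi/4)$ of \citet{sil84} satisfies \eqref{eq:spline} with $\gamma=1/4$. Along data for which $\inf f_n$ stays away from zero and $|f_n|_1$ stays bounded, \eqref{eq:kernelrate} gives $d_n=O(n^{-1/8})$. With any other value of $\gamma$, the same kernel has $\PP(A\cap B)=0$.
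\end{example}

The family \eqref{eq:spline} is suggested by the correspondence between splines and Gaussian priors in regression \citep{kw70}. The restriction $\gamma<1/2$ comes from the swap defect, as the next example illustrates.

\begin{example}[Laplace kernel]
\citet{west91} showed that common kernels violate marginalization consistency, and he singled out the Laplace kernel as the exception. It satisfies \eqref{eq:spline} with $\gamma=1/2$. Its predictive distributions are martingales and are symmetric in the data, so $\xi_k=\omega_k=0$ for all $k$. Nevertheless, by Theorem~\ref{thm:kernel}, its law is singular to every exchangeable law. The martingale property and order invariance together therefore do not guarantee even approximate exchangeability.
\end{example}

When $\gamma<1/2$, a kernel satisfying \eqref{eq:spline} must take negative values. This gives the following result in Euclidean space.

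\begin{corollary}\label{cor:euclid}
Let $K$ be an even probability density on $\mathbb R^p$, and let $h_n=cn^{-\gamma}$ with $0<\gamma<1$. For any law of $X_1$, the rule with predictive densities $(nh_n^p)^{-1}\sum_{i\le n}K((\cdot-X_i)/h_n)$ is nowhere Bayesian.
\end{corollary}

\subsection{Recursive Kernel Estimators}\label{sec:recursive}

In the recursive scheme of \citet{bc25}, each observation keeps its own bandwidth. Here no assumption on the bandwidths is needed.

\begin{proposition}\label{prop:recursive}
Let $K$ be any probability density on $\mathbb R^p$, and let $(h_n)$ be any positive deterministic sequence. For any law of $X_1$, the rule with predictive densities $n^{-1}\sum_{i\le n}h_i^{-p}K((\cdot-X_i)/h_i)$ is nowhere Bayesian.
\end{proposition}

\section{Discussion}\label{sec:discussion}

Convergence of the predictive distributions ensures that a martingale posterior exists. Theorem~\ref{thm:main} gives conditions under which it is also, asymptotically, a Bayesian posterior. The quantity $\Delta_n$ provides the balance sought by \citet{bc25}: a drift of order $k^{-3/2}$ costs as much as a swap or order defect of order $k^{-1}$. A rule that is not a martingale, such as \eqref{eq:gauss} with $\eta_n=1/n$, can be asymptotically Bayesian, while a symmetric martingale can fail to be. A nowhere Bayesian rule may still be a good statistical procedure, but it needs a justification other than approximate exchangeability.

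The criterion is sufficient and has optimal exponents, and its localized form reaches the exact threshold for kernel estimators. We do not claim that it is necessary for every rule. The positive part of Theorem~\ref{thm:kernel} is one-dimensional and conditional on $A$, and the prior $\Pi^+$ is described only through the rule. Since the defects are expectations along simulated paths, they can be estimated for algorithms that have no closed form. Their decay rates for trained predictors are a natural subject for further work.

\appendix

\section{Background and Auxiliary Results}

\subsection{Merging and Comparison of Laws}

We use three known facts about laws $P,Q$ on $E^\infty$.
\begin{enumerate}[label=(M\arabic*)]
\item If $Y_n$ are uniformly bounded and $Y_n\to Y$ a.s., then $\EE(Y_n\mid\cG_n)\to Y$ a.s.\ \citep[Theorem 2]{bd62}.
\item Let $u,v$ be the densities of $P,Q$ with respect to $R=(P+Q)/2$. Then $\TV(P(\cdot\mid\cG_n),Q(\cdot\mid\cG_n))\to0$ a.s.\ on $\{uv>0\}$.
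\item If $P$ and $Q$ are equivalent on each $\cG_n$ and have predictive distributions $\alpha_n,\alpha_n'$, then their restrictions to $\{\sum_nH^2(\alpha_n,\alpha'_n)<\infty\}$ are equivalent \citep{kls77}.
\end{enumerate}
Fact (M2) is the local form of the Blackwell--Dubins theorem. With $u_n=\EE_R(u\mid\cG_n)$, the distance between $P(\cdot\mid\cG_n)$ and $R(\cdot\mid\cG_n)$ is $\EE_R(|u-u_n|\mid\cG_n)/(2u_n)$. By (M1) it tends to zero on $\{u>0\}$, and the same argument applies to $Q$.

The negative results rely on the following elementary lemma.

\begin{lemma}\label{lem:compare}
Suppose that $\TV(P_n,Q_n)\to0$. Let $T_n-U_n\to0$ in $P_n$-probability, where $\sup_n\EE_{P_n}|U_n|^2<\infty$. Then $\EE_{P_n}U_n\to0$ if either
\begin{enumerate}[label=(\roman*)]
\item $T_n$ and $-T_n$ have the same law under $Q_n$; or
\item $T_n-U_n'\to0$ in $Q_n$-probability, where $\EE_{Q_n}U_n'=0$ and $\sup_n\EE_{Q_n}|U_n'|^2<\infty$.
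\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the variables are real. With $g(t)=\max(-r,\min(t,r))$, we have $\EE_{P_n}U_n=\EE_{Q_n}g(T_n)+O(1/r)+o(1)$. The first term is $0$ under (i), and $O(1/r)+o(1)$ under (ii). Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\subsection{Two Inequalities}

For a word $x_{1:N}$, let $c_ix=(x_{1:i-1},x_{i+1:N},x_i)$ be the word with its $i$th letter moved to the end. The next lemma is a Poincar\'e inequality for this shuffle. Exact spectral information on the related random-to-random shuffle is given by \citet{ds18}.

\begin{lemma}\label{lem:shuffle}
Let $\Lambda$ be a permutation-invariant finite measure on $E^N$, let $u\in L^2(\Lambda)$, and let $\bar u$ be the average of $u$ over all permutations. Then $\|u-\bar u\|^2\le\sum_{i=1}^N\|u-u\circ c_i\|^2$.
\end{lemma}

\begin{proof}
Let $U_1,\ldots,U_N$ be i.i.d.\ uniform. The Efron--Stein inequality states that ${\rm Var}\,Z\le\sum_j\EE(Z-Z_j)^2$ for square-integrable functions $Z,Z_j$ of $U$ such that $Z_j$ does not depend on $U_j$ \citep[Theorem 3.1]{blm13}. Fix $x$, attach the label $U_j$ to $x_j$, and let $x^U$ be the word sorted by label. Take $Z=u(x^U)$, and let $Z_j$ be the value of $u$ when $x_j$ is placed last and the other letters are sorted by label. This gives
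\[
\EE\{u(x^U)-\bar u(x)\}^2\le\sum_i\EE\{u(x^U)-u(c_ix^U)\}^2.
\]
Integrate with respect to $\Lambda$.
\end{proof}

For finite measures, let $D^2(\mu,\nu)=\int(\di\mu-\di\nu)^2/(\di\mu+\di\nu)$ be Le Cam's divergence. Note that $H\le D$. Squared Hellinger distances are known to be subadditive along a sequence up to a constant factor \citep{jay09}. We need a one-step inequality of this kind that also allows the marginal to drift.

\begin{lemma}\label{lem:step}
Let $\mu,\nu$ be finite measures on a Polish space $Y$, let $\beta$ be a Markov kernel from $Y$ to $E$, and let $\rho$ be a finite measure on $Y\times E$ with first marginal $\nu'$. Then
\[
D^2(\mu\otimes\beta,\rho)\le\{D(\mu,\nu)+\sqrt2\,H(\nu,\nu')\}^2+4H^2(\nu\otimes\beta,\rho).
\]
\end{lemma}

\begin{proof}
Let $s:Y\to[-1,1]$ be a version of $\di(\nu-\mu)/\di(\nu+\mu)$, and let $\psi=s(2-s)\in[-3,1]$. Let $a,b,c$ be densities of $\mu\otimes\beta$, $\nu\otimes\beta$ and $\rho$, so that $b-a=s(a+b)$. We claim that
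\begin{equation}\label{eq:pointwise}
\frac{(c-a)^2}{c+a}\le\frac{(b-a)^2}{b+a}+\psi\cdot(c-b)+4(\sqrt c-\sqrt b)^2,
\end{equation}
with $0/0=0$. If $a=b=0$, this follows from $\psi\ge-3$. If $a=0<b$, it follows from $\psi=1$. If $a>0$, then $\psi=1-4a^2/(a+b)^2$, and the identity $(c-a)^2/(c+a)=c-3a+4a^2/(a+c)$ gives
\[
\frac{(c-a)^2}{c+a}-\frac{(b-a)^2}{b+a}-\psi\cdot(c-b)=\frac{4a^2(c-b)^2}{(a+b)^2(a+c)}.
\]
By Cauchy--Schwarz, $a(\sqrt b+\sqrt c)^2\le(a+b)(a+c)$. Together with $a\le a+b$, this proves \eqref{eq:pointwise}.

On integrating \eqref{eq:pointwise}, the first term on the right gives $D^2(\mu,\nu)$ and the second gives $\int\psi\,\di(\nu'-\nu)$. Since $(1+s)(2-s)^2\le4$ on $[-1,1]$,
\[
\int\psi^2\di\nu=\int\frac{1+s}{2}\,s^2(2-s)^2\,\di(\mu+\nu)\le2D^2(\mu,\nu).
\]
Write $\di\nu'-\di\nu=2\sqrt{\di\nu}\,(\sqrt{\di\nu'}-\sqrt{\di\nu})+(\sqrt{\di\nu'}-\sqrt{\di\nu})^2$. Cauchy--Schwarz and $\psi\le1$ then give
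\[
\int\psi\,\di(\nu'-\nu)\le2\sqrt2\,D(\mu,\nu)H(\nu,\nu')+H^2(\nu,\nu').\qedhere
\]
\end{proof}

\section{Proofs}

\subsection{Proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Proposition~\ref{prop:dich}]
Let $B_m=\{\di Q^{(m)}/\di(\PP+Q^{(m)})>0\}$ and $B'=\bigcup_mB_m$. Then $\PP\ll Q^{(m)}$ on $B_m$, and (M2) gives the merging in (b). For $n\ge m$, the law of $X_{n+1:\infty}$ given $\cG_n$ under $Q^{(m)}$ is exchangeable. Hence $d_n\to0$ a.s.\ on $B'$ by \eqref{eq:best}. On the other hand, $Q^{(n)}(B_n)=1$ and $Q^{(n)}=\PP$ on $\cG_n$, so
\[
1-d_n\le\PP(B_n\mid\cG_n)\le\PP(B'\mid\cG_n)\to0\qquad\text{a.s.\ off }B'.
\]
Thus $B=B'$ a.s.\ and $d_n\to1$ a.s.\ on $B^c$. Finally, let $Q$ be exchangeable. By (M2) and \eqref{eq:best}, $d_n\to0$ $\PP$-a.s.\ on $\{\di Q/\di(\PP+Q)>0\}$. This set carries $Q$, which proves the singularity.
\end{proof}

We prove Theorem~\ref{thm:main} in a localized form, which is needed for kernel estimators. Let $\mathcal S_k\subset E^k$ be Borel sets with $\mathcal S_0=E^0$ and $\mathcal S_{k+1}\subset\mathcal S_k\times E$. Define $\Delta^{\mathcal S}$ as $\Delta_0$, with the factor $\II(X_{1:k}\in\mathcal S_k)$ inserted in each expectation of Definition~\ref{def:defects}. Let $\chi_N:E^N\to[0,1]$ be measurable functions vanishing outside $\mathcal S_N$, and put
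\[
\zeta=\sup_N\Big[\big\{\EE(1-\chi_N(X_{1:N}))^2\big\}^{1/2}
+\Big\{\sum_{i=1}^N\EE\big(\chi_N(X_{1:N})-\chi_N(c_iX_{1:N})\big)^2\Big\}^{1/2}\Big].
\]

\begin{proposition}\label{prop:local}
There is an exchangeable law $Q$ with $\TV(\PP,Q)\le\Delta^{\mathcal S}+\zeta$.
\end{proposition}

\begin{proof}
We may assume that $\delta:=\Delta^{\mathcal S}+\zeta<1$. All defects in this proof are the localized ones, and $\omega_{i,k}^2$ denotes the $i$th expectation in the definition of $\omega_k^2$.

\emph{Step 1: moving one observation.} Fix $i\ge1$. For $k\ge i-1$, let $\mu_k$ and $\nu_k$ be the laws of $c_iX_{1:k+1}$ and $X_{1:k+1}$. Write their argument as $(z,y)\in E^k\times E$. Let $D_{i,k}$ be the distance $D$ between their restrictions to $\{z\in\mathcal S_k\}$, so that $D_{i,i-1}=0$. With $P^k=\cL(X_{1:k})$ and $\beta(z,y;\di x)=\alpha(z_{1:i-1},y,z_{i:k};\di x)$, we have
\begin{align*}
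\mu_{k+1}(\di z,\di x,\di y)&=\mu_k(\di z,\di y)\,\beta(z,y;\di x),\\
\nu_{k+1}(\di z,\di x,\di y)&=P^k(\di z)\,\alpha(z;\di x)\,\alpha(z,x;\di y).
\end{align*}
Restrict all measures to $\{z\in\mathcal S_k\}$. The measure $P^k(\di z)\alpha(z;\di y)\alpha(z,y;\di x)$ is at Hellinger distance $\sigma_k$ from $\nu_{k+1}$, and at distance $\omega_{i,k}$ from $\nu_k\otimes\beta$. The $(z,y)$-marginal of $\nu_{k+1}$ is at distance $\xi_k$ from $\nu_k$. Restricting further to $\{(z,x)\in\mathcal S_{k+1}\}$ can only decrease $D$. Lemma~\ref{lem:step} therefore gives
\[
D_{i,k+1}^2\le(D_{i,k}+\sqrt2\,\xi_k)^2+4(\sigma_k+\omega_{i,k})^2.
\]
By induction on $N\ge i$,
\[
D_{i,N-1}\le\sqrt2\sum_{k=i-1}^{N-2}\xi_k+2\Big\{\sum_{k=i-1}^{N-2}(\sigma_k+\omega_{i,k})^2\Big\}^{1/2}.
\]
Minkowski's inequality gives $\sum_{i\le k+1}(\sigma_k+\omega_{i,k})^2\le(k+1)(\sigma_k+\omega_k)^2$, and then
\begin{equation}\label{eq:sumD}
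\Big(\sum_{i=1}^ND_{i,N-1}^2\Big)^{1/2}\le\Delta^{\mathcal S}.
\end{equation}

\emph{Step 2: symmetrization.} Let $\Lambda$ be the sum of the images of $P^N$ under all permutations. Let $v=(\di P^N/\di\Lambda)^{1/2}$ and $u=\chi_Nv$. In $L^2(\Lambda)$,
\[
\|u-u\circ c_i\|\le\|(\chi_N-\chi_N\circ c_i)v\|+\|\chi_N\cdot(v\circ c_i^{-1}-v)\|.
\]
The law of $c_iX_{1:N}$ has density $v^2\circ c_i^{-1}$, and $\chi_N$ vanishes outside $\mathcal S_{N-1}\times E$. So the last term is at most $D_{i,N-1}$. By Lemma~\ref{lem:shuffle} and \eqref{eq:sumD},
\[
\|v-\bar u\|\le\|v-u\|+\|u-\bar u\|\le\delta.
\]
In particular $\bar u\ne0$. Put $w=\bar u/\|\bar u\|$, and let $R_N=w^2\Lambda$, which is a permutation-invariant probability measure. Since $1-\langle v,w\rangle^2$ is the squared distance from $v$ to the line spanned by $\bar u$,
\[
\TV(P^N,R_N)\le\tfrac12\|v-w\|\,\|v+w\|=(1-\langle v,w\rangle^2)^{1/2}\le\delta.
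\]

\emph{Step 3: passage to the limit.} The statement involves only the Borel structure of $E$. By the Borel isomorphism theorem we may assume that $E$ is compact. Extend each $R_N$ arbitrarily to $E^\infty$, and let $Q$ be a weak limit point. It is exchangeable. Total variation is lower semicontinuous under weak convergence, so $\PP$ and $Q$ are within $\delta$ on each $\cG_m$, and hence on $E^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:rates}]
The first claim is Proposition~\ref{prop:local} with $\mathcal S_k=E^k$ and $\chi_N=1$. Now apply it to the rule started from $X_{1:n}$. The defects $\xi'_k,\sigma'_k,\omega'_k$ of that rule are $\cG_n$-measurable and satisfy
\[
\EE\xi_k'^2=\xi_{n+k}^2,\qquad\EE\sigma_k'^2=\sigma_{n+k}^2,\qquad(k+1)\EE\omega_k'^2\le(n+k+1)\omega_{n+k}^2.
\]
By \eqref{eq:best} and Minkowski's inequality, $(\EE d_n^2)^{1/2}\le2\Delta_n$. If $\Delta_0<\infty$, then $\Delta_n\to0$, and Proposition~\ref{prop:dich}(a) forces $\PP(B)=1$. Under \eqref{eq:rates}, $\Delta_n=O(n^{-\epsilon})$.
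\end{proof}

\subsection{Proofs of Section~\ref{sec:gauss}}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
We use that the Hellinger distance between Gaussian laws is Lipschitz in the mean and covariance, as long as the eigenvalues stay in a compact subset of $(0,\infty)$.

(a) Given $\cG_k$, the variables $X_{k+1}$ and $X_{k+2}$ have equal means, variances $1$ and $1+\eta_{k+1}^2$, and covariance $\eta_{k+1}$. So $\xi_k\le\sigma_k\le C\eta_{k+1}^2=O(k^{-2})$ in all the cases considered. Write $\theta_{k+1}=\sum_{l\le k+1}w_lX_l$, where $w_{k+1}=\eta_{k+1}$ and $w_l=\eta_l(\eta_{l+1}^{-1}-1)w_{l+1}$. Moving $X_{k+1}$ to position $i$ changes $\theta_{k+1}$ by
\begin{equation}\label{eq:change}
\sum_{l=i}^k(w_{l+1}-w_l)(X_l-X_{k+1}),
\end{equation}
and $(X_l)$ is bounded in $L^2$.

Under the first hypothesis we may take $\epsilon<1/2$. Then $w_l=\{1+O(l^{-1-\epsilon})\}w_{l+1}$, so $w_l=O(1/k)$ and \eqref{eq:change} has $L^2$ norm $O(i^{-\epsilon}/k)$. Hence $\omega_k=O(k^{-1-\epsilon})$, and Corollary~\ref{cor:rates} applies. If $\eta_n=1/n$, then $\omega_k=0$, and the corollary applies with $\epsilon=1/2$.

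If $\eta_n=2/(n+1)$, then $w_l=2l/\{(k+1)(k+2)\}$ and $\omega_k=O(1/k)$. For $n<k<l$,
\begin{equation}\label{eq:cov}
{\rm Cov}(X_l,X_k\mid\cG_n)=\eta_k+\sum_{n<r<k}|\eta_r|^2,
\end{equation}
which here equals $4/n-2/k+O(n^{-2})$. Let $Z_r=n^{-1/2}\sum_{rn<k\le(r+1)n}(X_k-\theta_n)$ for $r=1,2$. Under $P_n$, $Z_r$ is centered Gaussian, with variance tending to $1+2\int_0^1(1-t)\{4-2/(r+t)\}\di t$. The two limits differ, while $Z_1$ and $Z_2$ have the same law under $Q_n$. So $d_n\not\to0$ for every data sequence.

(b) The last example covers the order defect. For the drift defect, take independent $X_n\sim{\rm N}(n^{-1/2},1)$. Then $\omega_k=0$ and $\xi_k\le\sigma_k=O(k^{-3/2})$. Here $F={\rm N}(0,1)$ a.s., and the means are not square summable, so $d_n=1$ by Kakutani's theorem.

For the swap defect, let $E=\mathbb C^{\mathbb N}$. Let the coordinates follow \eqref{eq:gauss} independently, with standard complex Gaussian noise and with $\eta_k=\eta_{k,j}=(k+\ii2^j)^{-1}$ in coordinate $j$. In that coordinate $\theta_k=\eta_{k,j}\sum_{l\le k}X_l$, so $\omega_k=0$. Swapping two observations conjugates their covariance, and $H^2$ is subadditive over products. Therefore
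\[
\xi_{k-1}^2\le C\sum_j|\eta_{k,j}|^4=O(k^{-4}\log k),\qquad
\sigma_{k-1}^2\le C\sum_j\{({\rm Im}\,\eta_{k,j})^2+|\eta_{k,j}|^4\}=O(k^{-2}).
\]
Take $n=2^j$ and form $Z_1,Z_2$ from coordinate $j$. By \eqref{eq:cov}, the statistic ${\rm Im}(Z_2\bar Z_1)$ has $P_n$-mean $-\sum_{n<k\le2n}n/(k^2+n^2)\le-1/5$. It is bounded in $L^2(P_n)$ and symmetric under $Q_n$. By Lemma~\ref{lem:compare}, $d_n\not\to0$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:kernel}}

Let $S_k(j)=\sum_{i\le k}e^{-2\pi\ii jX_i}$, so that $\hat f_k(j)=\kappa(jh_k)S_k(j)/k$. Unmarked norms and inner products are those of $L^2$ for Lebesgue measure on $E$ or $E^2$.

We first record some facts that hold under \eqref{eq:spline} for any $\gamma\in(0,1)$. Put $\lambda_j=b|j|^{1/\gamma}$ and $\Gamma_k=K_k/k$. Then $\hat\Gamma_k(j)=(k+\lambda_j)^{-1}$ and $\hat f_k(j)=S_k(j)/(k+\lambda_j)$. It follows that
\begin{equation}\label{eq:rec}
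f_k-f_{k-1}=\Gamma_k(\cdot-X_k)-\Gamma_k*f_{k-1}.
\end{equation}
This is a martingale difference whenever $\alpha_{k-1}$ has density $f_{k-1}$. Comparison with an integral gives
\begin{equation}\label{eq:sums}
\sum_j|j|^{u}(k+\lambda_j)^{-v}\le Ck^{\gamma(u+1)-v}\qquad\text{if }u\ge0\text{ and }v>\gamma(u+1).
\end{equation}
In particular $\Gamma_k$ is continuous, $\|\Gamma_k\|_\infty\le Ck^{\gamma-1}$, $\|\Gamma_k\|^2\le Ck^{\gamma-2}$ and $\|f_k\|^2\le Ck^\gamma$. If $f_k\to f_\infty$ in $L^2$, then $S_k(j)/k\to\hat f_\infty(j)$, so $F$ has density $f_\infty$. Finally, for bounded $W$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\iint W(x-y)^2\{f(x)-f(y)\}^2\di x\,\di y=\sum_j|\hat f(j)|^2\sum_l|\hat W(l)-\hat W(l-j)|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}: sufficiency, (a) and (b)]
Assume \eqref{eq:spline} with $\gamma<1/2$, and fix $s$ as in (b). Since $\kappa(t)=1-o(t^2)$, a non-negative $K$ would have zero variance. So $K$ takes negative values, and all predictive densities are strictly positive by construction.

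\emph{Step 1: martingale estimates.} Fix data $x_{1:n}$ with $\varepsilon=\inf f_n>0$, and work under $P_n$. Let $\tau$ be the first $k\ge n$ with $\inf f_k\le\varepsilon/2$. By \eqref{eq:rec} and Doob's inequality,
\[
\EE\sup_{k\ge n}|\hat f_{k\wedge\tau}(j)-\hat f_n(j)|^2\le4\sum_{k>n}(k+\lambda_j)^{-2}\le\frac4{n+\lambda_j}.
\]
Summing over $j$, with \eqref{eq:sums} and Minkowski's inequality, we obtain
\begin{equation}\label{eq:doob}
\EE\Big\{\sum_j\sup_{k\ge n}|\hat f_{k\wedge\tau}(j)-\hat f_n(j)|\Big\}^2\le Cn^{2\gamma-1},\qquad
\EE\sup_{k\ge n}|f_{k\wedge\tau}-f_n|_s^2\le Cn^{\gamma(2s+1)-1}.
\end{equation}
Hence, a.s., $f_{k\wedge\tau}$ converges uniformly and has bounded seminorm $|\cdot|_s$. Also $P_n(\tau<\infty)\le C\varepsilon^{-2}n^{2\gamma-1}$.

\emph{Step 2: the defects.} We apply Proposition~\ref{prop:local} to the rule started from $x_{1:n}$, with $\mathcal S_{k-n}=\{\tau>k\}$. We may assume that $2\|\Gamma_k\|_\infty\le\varepsilon/4$ for all $k>n$, since otherwise \eqref{eq:kernelrate} is trivial. On $\{\tau>k\}$ we then have $f_k>\varepsilon/2$ and $f_{k+1}>\varepsilon/4$, whatever the value of $X_{k+1}$. So the localized drift and order defects vanish.

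On the same event, write $f=f_k$, $\Gamma=\Gamma_{k+1}$ and $r=\Gamma*f-f/(k+1)$. The next two observations have joint density $J(x,y)=f(x)\{f(y)+\Gamma(y-x)-\Gamma*f(y)\}\ge\varepsilon^2/8$, and
\[
J(x,y)-J(y,x)=\Gamma(x-y)\{f(x)-f(y)\}-f(x)r(y)+f(y)r(x).
\]
Since $\kappa'\in L^2(\mathbb R)$, Cauchy--Schwarz gives $\sum_l|\hat\Gamma(l)-\hat\Gamma(l-1)|^2\le Ck^{-\gamma-2}$. With the triangle inequality and $\|\Gamma\|^2\le Ck^{\gamma-2}$, this yields
\[
\sum_l|\hat\Gamma(l)-\hat\Gamma(l-j)|^2\le Ck^{\gamma-2}\min(1,j^2k^{-2\gamma}).
\]
Also $|\hat r(j)|^2\le Ck^{-2}\min(1,j^2k^{-2\gamma})|\hat f(j)|^2$. Now use \eqref{eq:parseval}, $\|f\|^2\le Ck^\gamma$ and $\min(1,t^2)\le|t|^{2s}$. The squared Hellinger distance between $J$ and its transpose is at most
\[
8\varepsilon^{-2}\iint\{J(x,y)-J(y,x)\}^2\di x\,\di y\le C\varepsilon^{-2}k^{-2-\gamma(2s-1)}|f_k|_s^2.
\]
Multiply by $k-n+1\le k$, take expectations using \eqref{eq:doob}, and sum over $k\ge n$. Since $s>1/2$,
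\[
(\Delta^{\mathcal S})^2\le C\varepsilon^{-2}\big(n^{-\gamma(2s-1)}|f_n|_s^2+n^{2\gamma-1}\big).
\]

\emph{Step 3: the cutoff.} Let $\chi_N=g(\min_{n\le k\le n+N}\inf f_k)$, where $g$ is $0$ below $\varepsilon/2$, is $1$ above $\varepsilon$, and is linear in between. Then $1-\chi_N\le(2/\varepsilon)\sup_{k\ge n}\|f_{k\wedge\tau}-f_n\|_\infty$. Moving $X_{n+i}$ to the end leaves $f_k$ unchanged for $k<n+i$, and replaces at most one of its summands for $k\ge n+i$. It therefore changes $\chi_N$ by at most $C\varepsilon^{-1}(n+i)^{\gamma-1}$. Since $\gamma<1/2$, we obtain $\zeta\le C\varepsilon^{-1}n^{\gamma-1/2}$. Proposition~\ref{prop:local} and \eqref{eq:best} now prove (b).

\emph{Step 4: the event $A$.} On $A$ there is some $n$ for which $\tau=\infty$: take $n$ large with $\inf f_n$ close to its lower limit. By Step~1, a.s.\ on $A$, $f_k$ converges uniformly to a positive density and $|f_k|_s$ is bounded. So $A\subset B$ a.s.\ by (b), and $\Pi^+$ has the stated support.

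Under i.i.d.\ uniform sampling, $\EE\|f_n-1\|_\infty\le\sum_j(n+\lambda_j)^{-1/2}\to0$. For large $n$ the set $\{\inf f_n>1/2\}$ thus has positive Lebesgue measure, and hence positive $\PP$-probability. On this set $P_n(\tau=\infty)\ge1-Cn^{2\gamma-1}$. Therefore $\PP(A)>0$.

\emph{Step 5: equivalence.} Changing $x_{1:m}$ changes $f_k$ by at most $Cmk^{\gamma-1}$ in supremum norm, and this bound is square summable in $k$. So $A$ does not depend on $x_{1:m}$. By (M3), the laws $P_m$ obtained from different $x_{1:m}$ have equivalent restrictions to $A$. Writing $\PP^+=\PP(\cdot\mid A)$, and $\sim$ for equivalence, we conclude that for each $m$
\begin{equation}\label{eq:product}
\PP^+\sim{\rm Leb}^m\otimes\PP^+(X_{m+1:\infty}\in\cdot),\qquad Q^+\sim{\rm Leb}^m\otimes Q^+.
\end{equation}
The second relation holds because $\Pi^+$ is concentrated on positive densities.

By (M2), \eqref{eq:best} and Step~4, the law $\PP^+$ is asymptotically Bayesian. By \eqref{eq:product}, its martingale posteriors are a.s.\ equivalent to $\Pi^+$, so the laws $Q^{(m)}$ associated with $\PP^+$ are all equivalent to $Q^+$. Proposition~\ref{prop:dich}(b) gives $\PP^+\ll Q^+$.

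Conversely, \eqref{eq:product} shows that the event $\{\di\PP^+/\di Q^+>0\}$ agrees $Q^+$-a.s.\ with an event of $\sigma(X_{m+1:\infty})$ for every $m$, and hence with a tail event. By Kolmogorov's zero--one law, applied given $F$, it agrees $Q^+$-a.s.\ with an event of $\sigma(F)$. That event has $\PP^+$-probability one, and $F$ has the same law under $\PP^+$ and $Q^+$. So it has $Q^+$-probability one, and $Q^+\ll\PP^+$.
\end{proof}

For necessity we use the fact that, on $B$, the data fluctuate at least as much as an i.i.d.\ sample.

\begin{lemma}\label{lem:fluct}
Let $\mathcal J_n$ be non-empty finite deterministic sets of integers, and let $R_n^2=(n|\mathcal J_n|)^{-1}\sum_{j\in\mathcal J_n}|S_n(j)|^2$. Then $\limsup_nR_n>0$ a.s.\ on $B$.
\end{lemma}

\begin{proof}
Changing $m$ observations changes $R_n$ by at most $2m/\sqrt n$. By Proposition~\ref{prop:dich}(b), it therefore suffices to consider an i.i.d.\ sequence, with law $\rho$ say. Then $\EE|S_n(j)|^2=n+n(n-1)|\hat\rho(j)|^2$ and $\EE|S_n(j)|^4\le C(\EE|S_n(j)|^2)^2$. So $\EE R_n^2\ge1$ and $\EE R_n^4\le C(\EE R_n^2)^2$. The Paley--Zygmund inequality gives $\PP(R_n^2\ge1/2)\ge c$. Hence the tail event $\{\limsup R_n>0\}$ has positive probability, and therefore probability one.
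\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}: necessity of \eqref{eq:spline}]
Suppose that $\PP(A\cap B)>0$. Fix $w,u>0$, and let $j=\lfloor w/h_n\rfloor$, $m=\lfloor un\rfloor$ and $S_k=S_k(j)$. Let $\tau$ be the first $k\ge n$ at which $\alpha_k$ does not have density $f_k$. By (M1) and Lemma~\ref{lem:fluct}, we can fix a data sequence along which $d_n\to0$, $P_n(\tau<\infty)\to0$ and $\limsup|S_n|/\sqrt n>0$.

Put $a_k=1+\kappa(jh_k)/k$. Define $S'_n=S_n$ and
\[
S'_{k+1}=a_kS'_k+\II(\tau>k)(S_{k+1}-a_kS_k).
\]
The last term is a martingale difference bounded by $2$, and $S'=S$ on $\{\tau=\infty\}$. Since $\kappa$ is bounded, $S'_k$ has $P_n$-variance $O(n)$ for $n\le k\le n+2m$. Its mean is $S_n\prod_{l=n}^{k-1}a_l$. If $k/n\to t$, the product converges to
\[
\Phi(t)=\exp\Big\{\int_1^t\kappa(wv^{-\gamma})\frac{\di v}{v}\Big\}.
\]
The statistic $T_n=(S_{n+2m}-2S_{n+m}+S_n)/(\sqrt n+|S_n|)$ changes sign when the two blocks of length $m$ are exchanged, so it is symmetric under $Q_n$. Apply Lemma~\ref{lem:compare}, with $U_n$ the same statistic computed from $S'$. Since $\limsup|S_n|/\sqrt n>0$, we obtain
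\[
\Phi(1+2u)-1=2\{\Phi(1+u)-1\}.
\]
This deterministic identity holds for all $u,w>0$. Iterating it towards $u=0$ gives $\Phi(t)=1+\kappa(w)(t-1)$ for $t\ge1$. Because $\kappa(0)=1$, we have $\Phi(t)\to\infty$, so $\kappa(w)>0$. Now $\kappa(wt^{-\gamma})=t\Phi'(t)/\Phi(t)$ becomes
\[
\frac1{\kappa(wt^{-\gamma})}-1=\frac1t\Big\{\frac1{\kappa(w)}-1\Big\}.
\]
Thus $w^{-1/\gamma}\{1/\kappa(w)-1\}$ is a constant $b$. It is positive because $\kappa$ vanishes at infinity. As $\kappa$ is even, \eqref{eq:spline} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}: necessity of $\gamma<1/2$]
Assume \eqref{eq:spline} with $1/2\le\gamma<1$. Then $\kappa(t)=\int_0^\infty e^{-v}e^{-vb|t|^{1/\gamma}}\di v$ is a mixture of stable characteristic functions. So $K\ge0$, $\Gamma_k\ge0$ has mass $1/k$, and $(f_k)_{k\ge1}$ is a martingale. It is bounded in $L^2$, because $\sum_k\|\Gamma_k\|^2<\infty$. Hence $f_k\to f_\infty$ in $L^2$ a.s. Suppose that $\PP(B)>0$. We construct a statistic that is centered under $Q_n$ but not under $P_n$.

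\emph{Step 1: $\sup_k\|f_k\|_\infty<\infty$ a.s.} Fix $0<\beta<1/\gamma-1$ and $q>2/\beta$. For $x,y\in E$, let $g_k=\Gamma_k(x-\cdot)-\Gamma_k(y-\cdot)$. From the Fourier series,
\[
\sup_k\|g_k\|_\infty+\sum_k\|g_k\|^2\le C\sum_{j\ne0}\frac{|j|^\beta|x-y|^\beta}{\lambda_j}\le C|x-y|^\beta.
\]
Let $\tau$ be the first $k$ with $\|f_k\|_\infty>M$, where $M\ge2$. The martingale $f_{k\wedge\tau}(x)-f_{k\wedge\tau}(y)$ has initial value and increments bounded by $C|x-y|^\beta$. The sum of its conditional variances is at most $CM|x-y|^\beta$. Recall that a martingale with increments bounded by $\delta$, and conditional variances summing to at most $v$, has $q$th moment at most $C_q(v^{q/2}+\delta^q)$ \citep[Theorem 21.1]{bur73}. Here this bound is $CM^{q/2}|x-y|^{\beta q/2}$. Since $\beta q/2>1$ and $\int f_k=1$, Kolmogorov's continuity criterion gives $\EE\|f_{k\wedge\tau}-1\|_\infty^q\le CM^{q/2}$, uniformly in $k$. Hence $\PP(\tau<\infty)\le CM^{-q/2}$, which proves the claim.

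\emph{Step 2: the statistic.} Let $I=\{n+1,\ldots,2n\}$ and $W=\sum_{k\in I}\Gamma_k$. Put
\[
\phi_0(x,y)=W(x-y)\{f_n(x)-f_n(y)\},\qquad V=\|\phi_0\|^2.
\]
We have $\hat W(l)\ge1/(2+b)$ for $|l|\le n^\gamma$. For a large enough constant $r$, we also have $\hat W(l)\le1/(4+2b)$ for $|l|\ge(r-1)n^\gamma$. Keep only the terms $j\in\mathcal J_n=\mathbb Z\cap[rn^\gamma,2rn^\gamma]$ in \eqref{eq:parseval}. For these, the inner sum is at least $cn^\gamma$ and $|\hat f_n(j)|\ge c|S_n(j)|/n$. Therefore
\[
V\ge cn^{2\gamma-1}R_n^2\ge cR_n^2 .
\]
By Step~1, (M1) and Lemma~\ref{lem:fluct}, we can fix $M$ and a data sequence along which the following hold:
\begin{itemize}
\item $d_n\to0$, $\sup_n\|f_n\|_\infty\le M$, and $f_n$ converges in $L^2$;
\item $P_n(\tau<\infty)\to0$, and $\sup_{k>n}\|K_k*f_{k-1}-f_n\|\to0$ in $P_n$-probability;
\item $V\ge c$ along a subsequence, to which we now restrict $n$.
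\end{itemize}
Let $u(x)=\int\phi_0(x,y)f_n(y)\di y$ and $\phi(x,y)=\phi_0(x,y)-u(x)+u(y)$. Then $\phi$ is antisymmetric, and its integral against $f_n$ in either variable is zero. The function $W\ge0$ has mass at most one and concentrates at the origin, so
\[
\|u\|\le M\int W(v)\|f_n-f_n(\cdot-v)\|\,\di v\to0.
\]
Hence $\|\phi\|^2/V\to1$ and $\langle\phi,\phi_0\rangle/V\to1$. Our statistic is
\[
T=\sum_{k\in I}\langle\phi(X_k,\cdot),f_\infty\rangle,
\]
where $f_\infty$ is the density of $F$.

\emph{Step 3: $T$ under $P_n$.} Under $P_n$, every $X_k$ with $k>n$ has density $f_n\le M$. By \eqref{eq:rec}, for fixed $g\in L^2$ and $n\le k\le\infty$,
\begin{equation}\label{eq:lin1}
\EE\langle g,f_k-f_n\rangle^2\le M\sum_{l>n}\|\Gamma_l*g\|^2\le M\|g\|^2/n.
\end{equation}
For fixed functions $g_l$, split $g_l(X_l)-\langle g_l,f_n\rangle$ into a martingale difference and $\langle g_l,f_{l-1}-f_n\rangle$. By \eqref{eq:lin1}, for $k\le2n$,
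\begin{equation}\label{eq:lin2}
\EE\Big[\sum_{n<l\le k}\{g_l(X_l)-\langle g_l,f_n\rangle\}\Big]^2\le4nM\max_l\|g_l\|^2.
\end{equation}
Let $\psi_k=\sum_{l\in I,\,l\le k}\phi(X_l,\cdot)$ and $w_k(x)=\int\phi(x,y)\Gamma_k(y-x)\di y$. Summing the increments of $\langle\psi_k,f_k\rangle$ and using \eqref{eq:rec}, we get $T=T_1+T_2+T_3-T_4$, where
\begin{align*}
T_1&=\sum_{k>n}\langle\psi_{k-1},f_k-f_{k-1}\rangle, & T_2&=\sum_{k\in I}\langle\phi(X_k,\cdot),f_{k-1}\rangle,\\
T_3&=\sum_{k\in I}w_k(X_k), & T_4&=\sum_{k\in I}\frac1k\langle\phi(X_k,\cdot),K_k*f_{k-1}-f_n\rangle.
\end{align*}

The terms of $T_1$ are martingale differences. So are those of $T_2$, by antisymmetry of $\phi$. Let $T_1',T_2'$ be these sums with the factor $\II(\tau\ge k)$ inserted; on this event $f_{k-1}\le M$. Applying \eqref{eq:lin2} to $\phi(\cdot,y)$ and integrating in $y$ gives $\EE\|\psi_k\|^2\le4nM\|\phi\|^2$. With \eqref{eq:lin1} we obtain
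\[
\EE T_1'^2\le M\sum_{k>n}\frac{\EE\|\psi_{k-1}\|^2}{k^2}\le4M^2\|\phi\|^2,\qquad
\EE T_2'^2\le M\sum_{k\in I}\int\EE\langle\phi(x,\cdot),f_{k-1}-f_n\rangle^2\di x\le M^2\|\phi\|^2.
\]
The mean of $T_3$ is, again by antisymmetry,
\[
\iint f_n(x)\phi(x,y)W(x-y)\,\di x\,\di y=\tfrac12\langle\phi,\phi_0\rangle.
\]
Since $\|w_k\|^2\le\|\phi\|^2\|\Gamma_k\|^2$, \eqref{eq:lin2} bounds the variance of $T_3$ by $CVn^{\gamma-1}$. Finally, $\EE\|\phi(X_k,\cdot)\|\le\sqrt M\|\phi\|$, so $T_4/\sqrt V\to0$ in probability. Thus $T/V-U_n\to0$ in $P_n$-probability, where
\[
U_n=\tfrac12+(T_1'+T_2')/V
\]
has mean $1/2$ and is bounded in $L^2(P_n)$.

\emph{Step 4: $T$ under $Q_n$.} Under $Q_n$, $f_\infty$ has the same law as under $P_n$. Given $f_\infty$, the terms of $T$ are i.i.d., and they are centered by antisymmetry. Let $U_n'=V^{-1}T\,\II(\|f_\infty\|_\infty\le M)$. It has mean zero, and it differs from $T/V$ with probability at most $P_n(\tau<\infty)$. By \eqref{eq:lin1},
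\[
\EE_{Q_n}U_n'^2\le\frac{nM}{V^2}\int\EE\langle\phi(x,\cdot),f_\infty-f_n\rangle^2\di x\le\frac{M^2\|\phi\|^2}{V^2}\le C.
\]
Lemma~\ref{lem:compare}(ii) gives $\EE_{P_n}U_n\to0$, contradicting Step~3.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euclid}]
The first coordinates of the observations, taken modulo one, follow the kernel rule on the circle. Its kernel is a rescaling of the first marginal of $K$, which is even and non-negative. The law of their future given $\cG_n$ depends only on their own past. If $d_n\to0$ for the original rule, then the same holds for the projected rule by \eqref{eq:best}. The two necessity proofs did not use the law of $X_1$, and no non-negative kernel satisfies \eqref{eq:spline} with $\gamma<1/2$. Hence $\PP(B)=0$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:recursive}}

\begin{proof}[Proof of Proposition~\ref{prop:recursive}]
Suppose that $d_n\to0$ along some data sequence, and work under $P_n$. For $t\in\mathbb R^p$, let $\kappa_k=\int e^{\ii h_kt\cdot x}K(x)\di x$. The sum $\sum_{n<k\le2n}{\rm Re}\,\kappa_k/k$ is at least $1/2$ at $t=0$, and it tends to zero as $|t|\to\infty$. Choose $t=t_n$ so that it equals $1/4$.

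Let $Y_k=e^{\ii t\cdot X_k}$ and $m_k=\EE(Y_{k+1}\mid\cG_k)$. Then
\[
m_k=\Big(1-\frac1k\Big)m_{k-1}+\frac{\kappa_kY_k}{k}
=\Big(1-\frac{1-\kappa_k}{k}\Big)m_{k-1}+\frac{\kappa_k}{k}(Y_k-m_{k-1}).
\]
For $n\le k\le2n$, put $a_k=\prod_{n<l\le k}\{1-(1-\kappa_l)/l\}$. For large $n$ we have $c\le|a_k|\le1$, $\EE Y_{k+1}=a_km_n$ and ${\rm Var}(m_k)=O(1/n)$. Pass to a subsequence of powers of two along which $a_{\lfloor nv\rfloor}$ converges uniformly on $[1,2]$ to a continuous function $a(v)$. This function has no zeros, $a(1)=1$, and $|a(2)|=e^{1/4}/2<1$.

Split $(1,2]$ into equal intervals $I_1,\ldots,I_L$, where $L$ is a power of two, and let $Z_r=n^{-1/2}\sum_{k/n\in I_r}Y_k$. Then $\sqrt n(Z_r-\EE Z_r)$ is a sum of at most $n$ uniformly bounded martingale differences. So $Z_r-\EE Z_r$ is bounded in $L^4$. For large $L$, $\int_{I_1}a\ne\int_{I_L}a$. Lemma~\ref{lem:compare}(i), applied to $(Z_1-Z_L)/(1+\sqrt n|m_n|)$, then gives $\sqrt n\,m_n\to0$. Hence $\EE Z_r\to0$, and ${\rm Var}(Y_k)\to1$ uniformly in $n<k\le2n$.

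For $n<k<l\le2n$ we have ${\rm Cov}(Y_l,Y_k)=a_{l-1}b_k/n$, where
\[
a_kb_k=n\,{\rm Cov}(m_k,Y_k)=n\Big(1-\frac1k\Big){\rm Var}(m_{k-1})+\frac nk\,\kappa_k{\rm Var}(Y_k).
\]
The $b_k$ are bounded, so along a further subsequence $v\mapsto b_{\lceil nv\rceil}$ converges weakly in $L^2[1,2]$ to a function $b$. By the choice of $t$, ${\rm Re}\int_1^2ab\ge1/4$, so $b\ne0$. For $r<s$,
\[
\EE(Z_s\bar Z_r)\to\int_{I_s}a\,\int_{I_r}b.
\]
For all large $L$, we have $\int_{I_L}a\ne0$, and $\int_{I_r}b\ne0$ for some $r<L$. The statistics $Z_L(\bar Z_r-\bar Z_1)$ and $(Z_L-Z_2)\bar Z_1$ are symmetric under $Q_n$ and bounded in $L^2(P_n)$. By Lemma~\ref{lem:compare}(i), the first gives $\int_{I_1}b=\int_{I_r}b\ne0$, and the second then gives $\int_{I_2}a=\int_{I_L}a$. Letting $L\to\infty$ yields $a(1)=a(2)$, a contradiction.
\end{proof}

\end{document}
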